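\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Sum rules for atmospheric neutrino scenarios\\
with large $\nu_\mu\leftrightarrow\nu_e$ transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reactor experiments measure $\nu_e$ disappearance essentially in vacuum,
while atmospheric neutrinos cross the Earth, where
$\nu_\mu\leftrightarrow\nu_e$ transitions can be resonantly amplified.
Scenarios with large transitions are therefore usually tested numerically,
one at a time. We prove a sharp bound on the energy integral of the logarithm
of the survival probability, valid for any number of neutrino states and any
density profile. We also prove two exact sum rules, valid when the lightest
level dominates the flavor and until conversion becomes total. We treat two
classes of scenarios: (a) large $\nu_e$ mixing at the atmospheric scale; and
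(b) explanations of the LSND signal with any number of sterile neutrinos. In
case (a), threefold maximal mixing can mimic twofold maximal mixing only if
its splitting is at least $3/2$ times as large. For the present
three-neutrino best fit,
$\int dE\,(P_{\mu e}+\bar P_{\mu e})$ cannot exceed $1.24$ GeV per $1000$ km
of path, even with flavor-diagonal nonstandard interactions of any size. In
case (b), LSND implies a minimum $\nu_\mu$--$\bar\nu_\mu$ asymmetry in the
Earth, independent of the number and masses of the sterile states.
\end{abstract}
\maketitle

%=====================================================================
\section{Introduction}
%=====================================================================

The deficit of atmospheric muon neutrinos \cite{SK98} follows, to a good
approximation, the pattern of twofold maximal mixing,
\begin{equation}
P_{\mu\mu}=\bar P_{\mu\mu}=\cos^2(\Delta m^2_{\rm atm}L/4E)\ .
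\label{twofold}
\end{equation}
Here $L$ is the pathlength, $E$ is the energy, a bar denotes antineutrinos,
and $\Delta m^2_{\rm atm}\simeq2.5\times10^{-3}$ eV$^2$. The part of this
deficit which reappears as $\nu_e$ is limited by unitarity,
\begin{equation}
P_{\mu e}\le 1-P_{ee}\ ,\qquad P_{e\mu}\le 1-P_{ee}\ .
\label{unit}
\end{equation}
In vacuum, the right-hand side is measured at reactors. In the Earth it can
be much larger, since matter effects \cite{MSW} can turn a small mixing into
total conversion \cite{Param}.

In 1999, Fogli, Lisi, Marrone, and Scioscia \cite{FLMS} examined two models
with large $\nu_\mu\leftrightarrow\nu_e$ transitions: (a) threefold maximal
mixing \cite{HPS}; and (b) a three-neutrino description of the solar,
atmospheric, and LSND data \cite{Thun}. They integrated the evolution
equation along the Earth profile and fitted the Super-Kamiokande (SK) data,
finding the first model disfavored and the second excluded. Both have since
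been excluded by reactor data alone \cite{DayaBay,JUNO}, and the
three-neutrino parameters of the $\nu_e$ sector are now known to a few
percent or better \cite{Bari,NuFit}.

The underlying question remains open to new variants, because each new
interaction or new state changes the matter effects. Probabilities can be
computed numerically for any given Hamiltonian \cite{Magnus}, but each
computation tests only the spectrum and the potential that were chosen.

In this work we replace the two models of Ref.~\cite{FLMS} by two whole
classes of models, and constrain them analytically. For class (a), we find
the optimal bound on the energy-integrated conversion that a medium can
produce, in terms of one vacuum parameter. For class (b), we show that the
LSND signal requires an atmospheric asymmetry that cannot be diluted by
adding states. Our tool is analyticity in $1/E$. The method is that of the
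Bode--Fano limits in network theory \cite{BodeFano} and of the trace
identities of inverse scattering \cite{ZS}. To our knowledge, the resulting
relations for neutrino oscillations, Eqs.~(\ref{bound}), (\ref{sum1}),
(\ref{sum2}), and (\ref{sterile}), are new. We perform no fit to event
rates; all numbers are obtained by inserting published or explicitly assumed
parameters into these relations.

%=====================================================================
\section{Threefold maximal mixing and general $\nu_e$ mixing}
%=====================================================================

We consider $n$ neutrinos, active or sterile, with masses
$m_1\le\dots\le m_n$ and an arbitrary unitary mixing matrix $U$, including CP
phases. With $M=U\,{\rm diag}(m_i^2)\,U^\dagger$, the flavor state obeys
\begin{equation}
i\,\frac{d\psi}{dr}=[\,xM+V(r)\,]\,\psi\ ,\qquad x=\frac1{2E}\ ,
\qquad 0\le r\le L\ .
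\label{evol}
\end{equation}
For antineutrinos, $M\to M^*$ and $V\to-V^*$. We assume that the matrix
$V(r)$ is Hermitian, bounded, and independent of energy, and that it
conserves the flavor $\nu_\alpha$ under study:
\begin{equation}
V(r)\,\nu_\alpha=V_{\alpha\alpha}(r)\,\nu_\alpha\ .
\label{cons}
\end{equation}
The dependence on $r$ is arbitrary and may be discontinuous. These
assumptions cover the standard charged- and neutral-current potentials and
all flavor-diagonal nonstandard interactions. For $\alpha=e$ they also cover
any potential connecting $\nu_\mu$, $\nu_\tau$, and sterile states. They do
not cover absorption, or interactions which change the flavor $\alpha$.

The mass-mixing parameters will enter through
\begin{equation}
\Delta_\alpha=\sum_i|U_{\alpha i}|^2(m_i^2-m_1^2)\ ,\qquad
\Delta'_\alpha=\sum_i|U_{\alpha i}|^2(m_n^2-m_i^2)\ .
\end{equation}
We first derive the general relations, and then apply them to threefold
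maximal mixing and to the measured parameters.

\subsection{A bound on oscillations in matter}

For every potential of the above kind, we show that
\begin{equation}
I_\alpha\equiv\int_0^\infty dE\,
\ln\frac{1}{P_{\alpha\alpha}(E)\,\bar P_{\alpha\alpha}(E)}
\ \le\ \pi L\,\min(\Delta_\alpha,\Delta'_\alpha)\ .
\label{bound}
\end{equation}
The probabilities are defined by Eq.~(\ref{evol}) at all energies. Since the
integrand is nonnegative, the bound also holds on any smaller range in which
that equation is physically accurate.

To prove it, subtract $m_1^2$ from $M$ and $V_{\alpha\alpha}(r)$ from $V(r)$.
This changes only overall phases, and from now on gives $M\ge0$ and
$V\nu_\alpha=0$. Let $\psi(r,x)$ solve Eq.~(\ref{evol}) for complex $x$, with
$\psi(0,x)=\nu_\alpha$, and define
\begin{equation}
f(x)=\langle\nu_\alpha|\psi(L,x)\rangle\ .
\end{equation}
The Dyson series converges uniformly for bounded $x$, so $f$ is entire. It
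has three further properties.

(i) Complex conjugation turns the antineutrino equation into
Eq.~(\ref{evol}) with $x\to-x$. Hence
\begin{equation}
P_{\alpha\alpha}=|f(1/2E)|^2\ ,\qquad
\bar P_{\alpha\alpha}=|f(-1/2E)|^2\ ,
\label{crossing}
\end{equation}
and, because $|dx|/x^2=2\,dE$,
\begin{equation}
I_\alpha=\int_{-\infty}^{\infty}\frac{-\ln|f(x)|}{x^2}\,dx\ .
\label{Ix}
\end{equation}

(ii) Every solution satisfies
$d\|\psi\|^2/dr=2\,({\rm Im}\,x)\,\langle\psi|M|\psi\rangle$. In the
half-plane ${\rm Im}\,x\le0$ the evolution operator therefore has norm at
most one, and $|f|\le1$.

(iii) At $x=0$ the state $\nu_\alpha$ does not evolve. First-order
perturbation theory in $x$ then gives, for any $V$,
\begin{equation}
f(x)=1-iL\Delta_\alpha\,x+O(x^2)\ .
\label{slope}
\end{equation}

A bounded analytic function in the lower half-plane, not identically zero,
obeys Jensen's inequality \cite{Garnett}: for $y>0$,
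\begin{equation}
\frac{y}{\pi}\int_{-\infty}^{\infty}\frac{-\ln|f(x)|}{x^2+y^2}\,dx
\ \le\ -\ln|f(-iy)|\ .
\label{jensen}
\end{equation}
By Eq.~(\ref{slope}), the right-hand side is $L\Delta_\alpha y+O(y^2)$.
Divide by $y$ and let $y\to0$. Since $-\ln|f|\ge0$, monotone convergence and
Eq.~(\ref{Ix}) give $I_\alpha\le\pi L\Delta_\alpha$. Finally, replace $M$ by
the nonnegative matrix $m_n^2-m_1^2-M$. On the real axis this changes
$|f(x)|$ into $|f(-x)|$, so $I_\alpha$ is unchanged, while $\Delta_\alpha$
becomes $\Delta'_\alpha$. This completes the proof of Eq.~(\ref{bound}).

\subsection{Two exact sum rules}

Let $\Pi$ project on the lightest mass level, which may be degenerate, and
write
\begin{equation}
\Pi\nu_\alpha=\cos\theta\;u\ ,\qquad\|u\|=1\ .
\end{equation}
We make two assumptions.

(A) The lightest level dominates the flavor: $\cos^2\theta>1/2$.

(B) The potential can be switched on without passing through total
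conversion. More precisely, there is a family of admissible potentials $V_t$
($0\le t\le1$), continuous in the norm $\int\|V_t\|\,dr$, with $V_0=0$ and
$V_1=V$, for which $P_{\alpha\alpha},\bar P_{\alpha\alpha}\ge\kappa^2>0$ at
all $E$ and $t$.

Under these assumptions we show that
\begin{eqnarray}
I_\alpha&=&\pi L\Delta_\alpha\ ,\label{sum1}\\
A_\alpha\equiv\lim_{E_0\to0}\int_{E_0}^\infty\frac{dE}{E}\,
\ln\frac{P_{\alpha\alpha}(E)}{\bar P_{\alpha\alpha}(E)}&=&2\pi\,\Phi\ .
\label{sum2}
\end{eqnarray}
Here $\Phi$ is the phase that the potential generates within the lightest
level:
\begin{equation}
i\,\frac{d\chi}{dr}=\Pi\,(V-V_{\alpha\alpha})\,\Pi\,\chi\ ,\qquad
\chi(0)=u\ ,\qquad \Phi=-\arg\langle u|\chi(L)\rangle\ ,
\label{chi}
\end{equation}
with the argument followed continuously along $V_t$ from zero at $t=0$. If
the lightest state $\nu_1$ is nondegenerate, then simply
\begin{equation}
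\Phi=\int_0^L dr\,\big[\langle\nu_1|V|\nu_1\rangle-V_{\alpha\alpha}\big]\ .
\label{Phi1}
\end{equation}
Thus $I_\alpha$ does not depend on the medium, and $A_\alpha$ does not depend
on the size of the mass splittings.

The proof has three steps. First, we construct a bounded analytic logarithm
of $f$ in the half-plane ${\rm Im}\,x\le0$. Let $f_t$ be the amplitude for
$V_t$. In vacuum,
$f_0=\sum_i|U_{\alpha i}|^2e^{-ix(m_i^2-m_1^2)L}$, so that
${\rm Re}\,f_0\ge2\cos^2\theta-1>0$. The principal logarithm
$g_0={\rm Log}\,f_0$ is therefore bounded and analytic. Duhamel's formula and
property (ii) give, throughout the half-plane,
\begin{equation}
|f_t(x)-f_{t'}(x)|\le\int_0^L\|V_t-V_{t'}\|\,dr\ .
\end{equation}
Choose $0=t_0<\dots<t_J=1$ so that the right-hand side is at most $\kappa/2$
within each subinterval. Suppose that $g_{t_j}$ has been constructed. Then
$1/f_{t_j}$ is bounded and analytic, and by (B) its modulus is at most
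$1/\kappa$ on the real axis. The maximum principle for bounded functions
gives $|f_{t_j}|\ge\kappa$ in the whole half-plane. For
$t_j\le t\le t_{j+1}$ it follows that $|f_t/f_{t_j}-1|\le1/2$, and we can set
\begin{equation}
g_t=g_{t_j}+{\rm Log}\,(f_t/f_{t_j})\ .
\label{glog}
\end{equation}
After $J$ steps we have a bounded analytic function $g=g_1$, with $e^g=f$ and
$g(0)=0$. Thus $\ln|f|$ is a bounded harmonic function, and Poisson's formula
makes Eq.~(\ref{jensen}) an equality. The limit $y\to0$ proves
Eq.~(\ref{sum1}).

Second, we find the limit of $g$ for $y=-{\rm Im}\,x\to\infty$. Let
$Q=1-\Pi$, let $\gamma$ be the smallest positive eigenvalue of $M$, and let
$v=\sup_r\|V\|$. Projecting Eq.~(\ref{evol}) with $Q$, and using
$\|\psi\|\le1$, we obtain
\begin{equation}
\|Q\psi(r)\|\le e^{-y\gamma r}+v\int_0^re^{-y\gamma(r-r')}dr'
\le e^{-y\gamma r}+\frac{v}{y\gamma}\ .
\end{equation}
The component $\Pi\psi$ obeys the equation for $\chi$ with the additional
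source $\Pi VQ\psi$. Hence
\begin{equation}
\|\Pi\psi(L)-\cos\theta\,\chi(L)\|\le v\int_0^L\|Q\psi\|\,dr
\le\frac{v\,(1+vL)}{y\gamma}\ .
\end{equation}
Therefore $f\to\cos^2\theta\,\langle u|\chi(L)\rangle$, uniformly in
${\rm Re}\,x$. The same holds for each $f_t$, and each limit has modulus at
least $\kappa$. By Eq.~(\ref{glog}), $g_t$ has a limit which is continuous in
$t$ and real at $t=0$. Consequently $g\to g_\infty$, with
${\rm Im}\,g_\infty=-\Phi$.

Third, we apply Cauchy's theorem to $g(x)/x$, which is regular at $x=0$, on
the lower half-disk of radius $R$:
\begin{equation}
\int_{-R}^{R}\frac{g(x)}{x}\,dx=i\int_0^\pi g(Re^{-i\varphi})\,d\varphi
\ \longrightarrow\ i\pi g_\infty\qquad(R\to\infty)\ .
\end{equation}
The limit follows by dominated convergence, and its real part is $\pi\Phi$.
By Eq.~(\ref{crossing}), the real part of the left-hand side is one half of
the integral in Eq.~(\ref{sum2}), with $E_0=1/2R$. This proves
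Eq.~(\ref{sum2}).%
\footnote{As a check, take two flavors with small mixing $\theta$ and a
constant potential $v$ acting on the second one. Then
$1-|f|^2\simeq4\theta^2\lambda^2\sin^2[(\lambda+v)L/2]/(\lambda+v)^2$, with
$\lambda=x\,\Delta m^2$. Using $\int4\sin^2(zL/2)\,dz/z^2=2\pi L$, one finds
$I_\alpha\simeq\pi L\theta^2\Delta m^2$ and $A_\alpha\simeq2\pi\theta^2vL$,
as required.}

For atmospheric neutrinos, assumption (B) has a direct meaning. The Earth
chords between the horizon and a given direction, rescaled to a common
length, form a continuous family $V_t$; the rescaling only relabels the
energies. Given (A), both sum rules therefore hold from the horizon down to
the first zenith angle at which $P_{\alpha\alpha}$ or $\bar P_{\alpha\alpha}$
fails to be bounded away from zero.

Assumption (B) can also be verified without solving the evolution equation,
by the Mandelstam--Tamm argument \cite{MT}. Let a unit vector $\phi(r)$
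evolve with a Hermitian Hamiltonian $H(r)$, and let $w$ be a fixed unit
vector. Define
\begin{equation}
c=\langle w|\phi\rangle\ ,\qquad|c|=\cos\vartheta\ ,\qquad
b=Hw-\langle w|H|w\rangle\,w\ .
\end{equation}
Then $i\,dc/dr=\langle w|H|w\rangle\,c+\langle b|\phi\rangle$. Since
$b\perp w$, we have $|\langle b|\phi\rangle|\le\|b\|\sin\vartheta$.
Separating modulus and phase gives, wherever $c\ne0$,
\begin{equation}
\left|\frac{d\vartheta}{dr}\right|\le\|b\|\ ,\qquad
\left|\frac{d\arg c}{dr}+\langle w|H|w\rangle\right|\le\|b\|\tan\vartheta\ .
\label{angle}
\end{equation}
Now take $w=u$, $\phi=\psi$, and $H=xM+tV$ with real $x$. Because $Mu=0$, the
vector $b$ does not depend on energy. The angle between $\psi$ and $u$ starts
from $\theta$, and the angle between $u$ and $\nu_\alpha$ is also $\theta$.
By the triangle inequality for angles between rays, both (A) and (B) hold,
with $V_t=tV$, whenever
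\begin{equation}
2\theta+\int_0^L\big\|Vu-\langle u|V|u\rangle\,u\big\|\,dr<\frac\pi2\ .
\label{suff}
\end{equation}
This condition is closely related to the minimum width of matter that
Lunardini and Smirnov found to be necessary for strong conversion \cite{LS}.

\subsection{Largest possible $\nu_\mu\leftrightarrow\nu_e$ transitions}

Let $W_q$ be the total width of the energy ranges in which $P_{\mu e}\ge q$,
plus the corresponding width for antineutrinos. Equations~(\ref{unit}) and
(\ref{bound}), together with $1-P\le\ln(1/P)$, imply
\begin{eqnarray}
\int_0^\infty dE\,(P_{\mu e}+\bar P_{\mu e})
&\le&\pi L\min(\Delta_e,\Delta_e')\ ,\label{area}\\
W_q\,\ln\frac1{1-q}&\le&\pi L\min(\Delta_e,\Delta_e')\qquad(0<q<1)\ .
\label{band}
\end{eqnarray}
The same bounds hold for $P_{e\mu}$. A resonance, whether of MSW or of
parametric type, can thus be made deep only over a correspondingly narrow
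range of energies.

The constant $\pi$ cannot be lowered in either inequality. For two-flavor
$\nu_\mu\leftrightarrow\nu_e$ oscillations in vacuum, the left-hand side of
Eq.~(\ref{area}) equals $\pi L\Delta_e\cos^2\theta$, which approaches the
bound as $\theta\to0$.

For Eq.~(\ref{band}) we use the Landau--Zener formula, proved in the required
limit in Ref.~\cite{Hagedorn}. Consider
\begin{equation}
i\epsilon\,\frac{d\psi}{ds}=
\begin{pmatrix}h(s)&k\sqrt\epsilon\\ k\sqrt\epsilon&0\end{pmatrix}\psi\ ,
\qquad0\le s\le1\ ,
\end{equation}
where $h$ is real and smooth, with a single, simple zero at an interior point
$s_0$. As $\epsilon\to0$, the probability of remaining in the initial basis
state tends to $\exp[-2\pi k^2/|h'(s_0)|]$. Choose two flavors, with
\begin{equation}
M=\begin{pmatrix}0&\beta\\ \beta&m^2\end{pmatrix}\ ,\qquad
V_{ee}=\frac{m^2}{2(E_1+sW)}\ ,\qquad V_{\mu\mu}=0\ ,\qquad s=\frac rL\ ,
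\end{equation}
where a multiple of the identity has been dropped from $M$. Let
$L=1/\epsilon\to\infty$ at fixed $\beta^2L$, so that
$L\Delta_e\to\beta^2L/m^2$. For every $E$ between $E_1$ and $E_1+W$ we have
$k^2=x^2\beta^2L$ and $|h'(s_0)|=2m^2Wx^2$. Therefore
\begin{equation}
P_{\mu e}\to1-\exp(-\pi L\Delta_e/W)
\end{equation}
throughout a band of width $W$. Since $W$ is arbitrary, Eq.~(\ref{band}) is
asymptotically saturated for every $q$.

\subsection{Phenomenological implications}

We begin with threefold maximal mixing, $|U_{\alpha i}|^2=1/3$. In the
notation of Ref.~\cite{FLMS}, $\delta m^2=m_2^2-m_1^2$ and
$m^2=m_3^2-m_2^2$, so that $\Delta_\mu=(m^2+2\delta m^2)/3$. The pattern
(\ref{twofold}) has $I_\mu=\pi L\Delta m^2_{\rm atm}/2$, as follows from
Eq.~(\ref{sum1}) in vacuum by monotone convergence for $\theta\to\pi/4$.
Suppose that this pattern is reproduced by some flavor-diagonal potential, or
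is approached at each energy by a sequence of such potentials.
Equation~(\ref{bound}) and Fatou's lemma then require
\begin{equation}
m^2+2\,\delta m^2\ \ge\ \frac32\,\Delta m^2_{\rm atm}\ .
\label{tmm}
\end{equation}

The factor $3/2$ is optimal. For $\delta m^2=0$ and very large electron
density, $\nu_e$ decouples, and the model reduces to twofold maximal mixing
with splitting $2m^2/3$ \cite{HPS,FLMS}. Equation~(\ref{tmm}) shows that no
density profile can do better than this known limit. For the value
$\Delta m^2_{\rm atm}=2.8\times10^{-3}$ eV$^2$ of Ref.~\cite{FLMS} and
negligible $\delta m^2$, it gives $m^2\ge4.2\times10^{-3}$ eV$^2$. This is
close to the SK-only best fit found there numerically,
$m^2\simeq4\times10^{-3}$ eV$^2$, and is about four times the largest value
allowed by CHOOZ \cite{CHOOZ}.

We next consider the measured three-neutrino spectrum. The bounds involve
neither $\theta_{23}$ nor the CP phase, but only four parameters that are
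measured at reactors. The best fit of Ref.~\cite{Bari}, which has normal
ordering, is $\sin^2\theta_{12}=0.3047$, $\sin^2\theta_{13}=0.02218$,
$\delta m^2=7.465\times10^{-5}$ eV$^2$, and
$m_3^2-m_1^2=2.509\times10^{-3}$ eV$^2$. It gives
$\Delta_e=7.79\times10^{-5}$ eV$^2$, with an uncertainty of about $2\%$.
Using $1~{\rm eV}^2\,{\rm km}=5.068$ GeV, we obtain
\begin{equation}
\int_0^\infty dE\,(P_{\mu e}+\bar P_{\mu e})\ \le\ I_e\ \le\
1.24~{\rm GeV}\times\frac{L}{1000~{\rm km}}\ .
\label{number}
\end{equation}
For inverted ordering, the same analysis gives
$\Delta'_e=1.07\times10^{-4}$ eV$^2$, and the coefficient becomes $1.70$ GeV.

The deficit in Eq.~(\ref{twofold}), integrated over energy and summed over
neutrinos and antineutrinos, is $\pi L\Delta m^2_{\rm atm}/4$. Transitions to
$\nu_e$ can supply at most $13\%$ of this amount ($18\%$ for inverted
ordering), at every zenith angle and for every potential obeying
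Eq.~(\ref{cons}). Along an Earth diameter, and for normal ordering,
$P_{\mu e}\ge0.9$ is possible over at most $6.9$ GeV.

For normal ordering $|U_{e1}|^2=0.68$, so assumption (A) holds and $I_e$
attains its bound in vacuum. Matter can therefore move $\nu_e$ disappearance
from one energy to another, but cannot increase $I_e$. For the standard
potential $V_{\rm CC}=\sqrt2G_FN_e$, condition (\ref{suff}) holds for
$\int V_{\rm CC}\,dr\le0.78$. This covers paths up to $1400$ km in the crust
($N_e\simeq1.4$ mol/cm$^3$). On all such paths $I_e$ has exactly its vacuum
value, and
\begin{equation}
A_e=-2\pi\,(1-|U_{e1}|^2)\,\sqrt2\,G_F\int_0^LN_e\,dr\ .
\end{equation}
No expansion in $\theta_{13}$ or $\delta m^2$ is involved.

Let us compare these results with the best bound of equal generality known to
us, the Mandelstam--Tamm limit \cite{MT}. It follows from Eq.~(\ref{angle})
with $w=\nu_e$:
\begin{equation}
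1-P_{ee}\le\sin^2\min\!\left(\frac\pi2,\frac{\sigma_eL}{2E}\right)\ ,\qquad
\sigma_e^2=\sum_i|U_{ei}|^2(m_i^2-m_1^2)^2-\Delta_e^2\ .
\end{equation}
This remains the stronger constraint at the highest energies. Its integral
over both channels, however, is ${\rm Si}(\pi)\,\sigma_eL$, or $3.45$ GeV per
$1000$ km for normal ordering, which is $2.8$ times the value in
Eq.~(\ref{number}). The gain grows without limit at small mixing, because
$\sigma_e$ is linear in the mixing angles while $\Delta_e$ is quadratic.

In summary, the integrated $\nu_\mu\leftrightarrow\nu_e$ conversion in any
$\nu_e$-conserving medium is bounded by one vacuum parameter, with the best
possible constant. The bound remains true when heavy states are mixed with
$\nu_e$, but it then becomes weak at GeV energies, since those states
dominate $\Delta_e$. For such spectra the second sum rule is more useful.

%=====================================================================
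\section{Solar~+~atmospheric~+~LSND scenarios with any number of states}
%=====================================================================

The LSND experiment reported an average $\bar\nu_\mu\to\bar\nu_e$ probability
\cite{LSND}
\begin{equation}
P_{\rm LSND}=(2.64\pm0.67\pm0.45)\times10^{-3}\ .
\end{equation}
Since both three-neutrino splittings are now measured and are too small to
produce it, an oscillation explanation needs additional states. One sterile
neutrino is disfavored by MicroBooNE \cite{MicroBooNE} and by disappearance
searches. For several states, Giunti and Zavanin related the appearance and
disappearance amplitudes of each splitting separately \cite{GZ}. Atmospheric
neutrinos offer a further test through a $\bar\nu_\mu$ resonance at TeV
energies \cite{NPZ}, which IceCube has searched for with one sterile state
\cite{IC24} and with particular many-state spectra \cite{IC26}. One might
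hope to hide this resonance by sharing the mixing among many states with
suitable masses. We show that its integrated strength cannot be hidden in
this way.

We take three light states, whose splittings we neglect, and any number of
heavier states with arbitrary masses. Then $\Pi$ projects on the three light
states, and we define
\begin{equation}
\eta_\beta=\|Q\nu_\beta\|^2=\sum_{i\ge4}|U_{\beta i}|^2\ .
\end{equation}
The vacuum appearance amplitude is
$\langle Q\nu_e|(e^{-ixML}-1)|Q\nu_\mu\rangle$. The Cauchy--Schwarz
inequality gives the familiar bound, valid at each $L/E$ and hence on
average,
\begin{equation}
P_{\rm LSND}\le4\,\eta_e\,\eta_\mu\ .
\label{CS}
\end{equation}

In the Earth we assume standard interactions and a neutron density
$N_n\ge N_e$, with otherwise arbitrary profiles. We set
\begin{equation}
V_{\rm NC}=\frac{G_FN_n}{\sqrt2}\ ,\quad
\Lambda=\int_0^LV_{\rm NC}\,dr\ ,\quad
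\sin^2\theta=\eta_\mu\ ,\quad
\xi^2=\frac{\eta_\mu(\eta_e+\eta_\tau)}{1-\eta_\mu}\ .
\end{equation}
Our result is that, on every path satisfying
\begin{equation}
2\theta+\Lambda\,(\sin\theta\cos\theta+\xi)<\frac\pi2\ ,
\label{suff2}
\end{equation}
the muon asymmetry obeys
\begin{equation}
\left|\frac{A_\mu}{2\pi}-\eta_\mu\Lambda\right|\ \le\
\xi^2\Lambda-\ln\cos(\xi\Lambda)\ .
\label{sterile}
\end{equation}
The right-hand side is of second order in the $\eta_\beta$. Neither the
number of states, nor their masses, nor any CP phase appears.

To prove this, write the potential relative to that of $\nu_\mu$ as
\begin{eqnarray}
V&=&V_{\rm NC}\,\big(1-|\nu_\mu\rangle\langle\nu_\mu|\big)+K\ ,\\
K&=&(V_{\rm CC}-V_{\rm NC})\,|\nu_e\rangle\langle\nu_e|
-V_{\rm NC}\,|\nu_\tau\rangle\langle\nu_\tau|\ .
\end{eqnarray}
Since $0\le V_{\rm CC}\le2V_{\rm NC}$, we have $\|K\|\le V_{\rm NC}$. With
$u=\Pi\nu_\mu/\cos\theta$ and $\beta=e,\tau$, orthogonality of the flavors
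gives
$\langle\nu_\beta|u\rangle=-\langle Q\nu_\beta|Q\nu_\mu\rangle/\cos\theta$.
Hence $|\langle\nu_e|u\rangle|^2+|\langle\nu_\tau|u\rangle|^2\le\xi^2$, and
\begin{equation}
\|Ku\|\le\xi\,V_{\rm NC}\ ,\qquad
|\langle u|K|u\rangle|\le\xi^2\,V_{\rm NC}\ .
\label{K}
\end{equation}
For the first term of $V$, direct substitution gives
\begin{equation}
\big(1-|\nu_\mu\rangle\langle\nu_\mu|\big)\,u
=\eta_\mu\,u-\cos\theta\;Q\nu_\mu\ .
\label{first}
\end{equation}
The part of $Vu$ orthogonal to $u$ thus has norm at most
$V_{\rm NC}(\sin\theta\cos\theta+\xi)$. Equation~(\ref{suff2}) therefore
implies Eq.~(\ref{suff}), and so $A_\mu=2\pi\Phi$.

It remains to estimate $\Phi$. Apply Eq.~(\ref{angle}) with $H=\Pi V\Pi$,
$\phi=\chi$, and $w=u$. The projector $\Pi$ removes the last term of
Eq.~(\ref{first}), so Eq.~(\ref{K}) gives
\begin{equation}
\|b\|\le\xi\,V_{\rm NC}\ ,\qquad
|\langle u|H|u\rangle-\eta_\mu V_{\rm NC}|\le\xi^2\,V_{\rm NC}\ .
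\end{equation}
It follows that $\vartheta(r)\le\xi\int_0^rV_{\rm NC}\,dr'<\pi/2$. The same is
true for every $tV$ with $0\le t\le1$. Hence $\langle u|\chi\rangle$ never
vanishes on the rectangle of values $(t,r)$, and following its argument in
$r$ gives the same result as following it in $t$. Integrating the second
inequality of Eq.~(\ref{angle}), we obtain
\begin{equation}
|\Phi-\eta_\mu\Lambda|\le\xi^2\Lambda+\int_0^{\xi\Lambda}\tan z\,dz\ ,
\end{equation}
which is Eq.~(\ref{sterile}).

For definiteness, consider the class of all such models with
\begin{equation}
\eta_e\le0.02\ ,\qquad\eta_\mu\le0.06\ ,\qquad\eta_\tau\le0.06\ .
\label{class}
\end{equation}
These ceilings lie somewhat above the $90\%$ C.L. limits from solar
\cite{Solar} and DeepCore \cite{DeepCore} data. Those limits were derived for
one sterile state, so we use Eq.~(\ref{class}) as an assumption. Take a
mantle chord with $\Lambda=3$, corresponding to $L\simeq7800$ km for
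$N_n=2$ mol/cm$^3$. The left-hand side of Eq.~(\ref{suff2}) is then below
$1.43$, so the condition is satisfied. Moreover, $\xi^2\le0.0852\,\eta_\mu$
and $\xi\Lambda\le0.215$, a range in which $-\ln\cos z\le0.504\,z^2$. The
right-hand side of Eq.~(\ref{sterile}) is at most $0.643\,\eta_\mu$, so
\begin{equation}
14.8\,\eta_\mu\le A_\mu\le22.9\,\eta_\mu\ .
\end{equation}
By Eq.~(\ref{CS}), every model in this class which explains LSND must have
\begin{equation}
A_\mu\ \ge\ 185\,P_{\rm LSND}=0.49\pm0.15\ ,
\label{floor}
\end{equation}
where the error is that of LSND. For comparison, $A_\mu=0.49$ corresponds to
$\bar P_{\mu\mu}$ lying $19\%$ below $P_{\mu\mu}$ over a full decade of
energy.

Equation~(\ref{floor}) is not by itself an experimental exclusion. The
integral extends over all energies. Each heavy state resonates near
$(m_i^2-m_1^2)/2V_{\rm NC}$, about $7$ TeV per eV$^2$ of splitting in the
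mantle. The comparison with data is direct only if these energies are high
enough for the light splittings to be negligible, and low enough for the flux
to be measurable and absorption to be small. In addition, neutrino telescopes
record a flux-weighted sum of $\nu_\mu$ and $\bar\nu_\mu$. A confidence level
would require a detector analysis, which we have not performed.

In summary, sharing the LSND mixing among many sterile states can make the
individual resonances shallow, but it leaves their integrated asymmetry
within the range (\ref{sterile}). An experimental upper limit on $A_\mu$
below the value (\ref{floor}) would exclude the entire class (\ref{class}) as
an explanation of LSND.

%=====================================================================
\section{Conclusions}
%=====================================================================

We have extended the study of two models with large
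$\nu_\mu\leftrightarrow\nu_e$ transitions \cite{FLMS} to arbitrary numbers of
neutrinos and arbitrary density profiles, by means of the bound
(\ref{bound}) and the sum rules (\ref{sum1}) and (\ref{sum2}). For class (a),
the energy-integrated transition probability in any $\nu_e$-conserving medium
is at most $\pi L\Delta_e$, and the constant is optimal. With present
parameters, this is about $13\%$ of the integrated $\nu_\mu$ deficit.
Threefold maximal mixing can mimic twofold maximal mixing only if
$m^2+2\delta m^2\ge\frac32\Delta m^2_{\rm atm}$. For class (b), the LSND
signal implies a lower bound on the atmospheric $\nu_\mu$--$\bar\nu_\mu$
asymmetry which is independent of the sterile spectrum, and which remains to
be confronted with neutrino telescope data.

\begin{thebibliography}{99}

\bibitem{SK98} Super-Kamiokande Collaboration, Y.~Fukuda {\it et al.},
Phys.\ Rev.\ Lett.\ {\bf 81}, 1562 (1998).

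\bibitem{MSW} L.~Wolfenstein, Phys.\ Rev.\ D {\bf 17}, 2369 (1978);
S.~P.~Mikheyev and A.~Yu.~Smirnov, Sov.\ J.\ Nucl.\ Phys.\ {\bf 42}, 913
(1985).

\bibitem{Param} E.~Kh.~Akhmedov, Sov.\ J.\ Nucl.\ Phys.\ {\bf 47}, 301
(1988); M.~V.~Chizhov and S.~T.~Petcov, Phys.\ Rev.\ Lett.\ {\bf 83}, 1096
(1999).

\bibitem{FLMS} G.~L.~Fogli, E.~Lisi, A.~Marrone, and G.~Scioscia,
arXiv:hep-ph/9906450.

\bibitem{HPS} P.~F.~Harrison, D.~H.~Perkins, and W.~G.~Scott,
Phys.\ Lett.\ B {\bf 458}, 79 (1999); R.~Foot, R.~R.~Volkas, and O.~Yasuda,
Phys.\ Lett.\ B {\bf 433}, 82 (1998).

\bibitem{Thun} R.~P.~Thun and S.~McKee, Phys.\ Lett.\ B {\bf 439}, 123
(1998).

\bibitem{DayaBay} Daya Bay Collaboration, F.~P.~An {\it et al.},
Phys.\ Rev.\ Lett.\ {\bf 130}, 161802 (2023).

\bibitem{JUNO} JUNO Collaboration, arXiv:2609.37895.

\bibitem{Bari} F.~Capozzi, E.~Lisi, F.~Marcone, and A.~Marrone,
arXiv:2612.34662, Table~II.

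\bibitem{NuFit} I.~Esteban, M.~C.~Gonzalez-Garcia, M.~Maltoni,
I.~Martinez-Soler, J.~P.~Pinheiro, and T.~Schwetz, arXiv:2612.27390.

\bibitem{Magnus} M.~Bustamante, arXiv:2610.07159.

\bibitem{BodeFano} H.~W.~Bode, {\it Network Analysis and Feedback Amplifier
Design} (Van Nostrand, New York, 1945); R.~M.~Fano, J.\ Franklin Inst.\
{\bf 249}, 57 (1950).

\bibitem{ZS} V.~E.~Zakharov and L.~D.~Faddeev, Funct.\ Anal.\ Appl.\ {\bf 5},
280 (1971); V.~E.~Zakharov and A.~B.~Shabat, Sov.\ Phys.\ JETP {\bf 34}, 62
(1972).

\bibitem{Garnett} J.~B.~Garnett, {\it Bounded Analytic Functions}
(Academic Press, New York, 1981), Chap.~II.

\bibitem{MT} L.~Mandelstam and I.~Tamm, J.\ Phys.\ (USSR) {\bf 9}, 249
(1945).

\bibitem{LS} C.~Lunardini and A.~Yu.~Smirnov, arXiv:hep-ph/0002152.

\bibitem{Hagedorn} G.~A.~Hagedorn, Commun.\ Math.\ Phys.\ {\bf 136}, 433
(1991).

\bibitem{CHOOZ} CHOOZ Collaboration, M.~Apollonio {\it et al.},
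Phys.\ Lett.\ B {\bf 420}, 397 (1998).

\bibitem{LSND} LSND Collaboration, A.~Aguilar {\it et al.},
Phys.\ Rev.\ D {\bf 64}, 112007 (2001).

\bibitem{MicroBooNE} MicroBooNE Collaboration, Nature {\bf 648}, 64 (2025).

\bibitem{GZ} C.~Giunti and E.~M.~Zavanin, arXiv:1508.03172.

\bibitem{NPZ} H.~Nunokawa, O.~L.~G.~Peres, and R.~Zukanovich Funchal,
Phys.\ Lett.\ B {\bf 562}, 279 (2003).

\bibitem{IC24} IceCube Collaboration, R.~Abbasi {\it et al.},
Phys.\ Rev.\ Lett.\ {\bf 133}, 201804 (2024).

\bibitem{IC26} IceCube Collaboration, R.~Abbasi {\it et al.},
arXiv:2608.29746.

\bibitem{Solar} K.~Goldhagen, M.~Maltoni, S.~E.~Reichard, and T.~Schwetz,
arXiv:2109.14898.

\bibitem{DeepCore} IceCube Collaboration, R.~Abbasi {\it et al.},
Phys.\ Rev.\ D {\bf 110}, 072007 (2024).

\end{thebibliography}
\end{document}
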